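# Rigidity below the Ejiri–Xu–Gu Ricci bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M^n$ be a closed connected submanifold immersed in the simply connected space form $F^{n+p}(c)$. Let $\mathbf H$ be its mean curvature vector and $H=|\mathbf H|$. Let $S$ be the squared norm of its trace-free second fundamental form.

Call $M$ *standard* if it is a totally umbilical round sphere, or a product $S^k(r)\times S^{n-k}(s)$ in a totally umbilical sphere $S^{n+1}(\sqrt{r^2+s^2})$.

**Known results.** Extending Ejiri's theorem on minimal submanifolds [5], Xu and Gu [13] proved that if $n\ge3$, $\mathbf H$ is parallel, $c+H^2>0$ and
$$\operatorname{Ric}\ge (n-2)(c+H^2),$$
then $M$ is a round sphere, a product of two equal round spheres, or $\mathbb{CP}^2$.

For odd $n\ge5$, H. Li [10] lowered the constant to $n-2-\frac1{n-1}$ for minimal submanifolds of the unit sphere. Xu, Leng and Gu [14] treated $\operatorname{Ric}>(n-2-\frac1n)(1+H^2)$ for odd $n$, parallel $\mathbf H$ and small $H$. For $c\ge0$, Dajczer–Vlachos [3] and Ge–Tao–Zhou [7] dropped the parallelism of $\mathbf H$; apart from the equality cases, their conclusions are topological.

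Minimal hypersurfaces with $n\le S\le n+n/18$ are Clifford hypersurfaces [9], a result that follows earlier work [11, 4]. For the first gap of $S$ in arbitrary codimension, see [6].

**New results.** We lower the Xu–Gu constant in every dimension $n\ge5$, even or odd, with no restriction on $H$ or $p$. We also determine how far it can be lowered as $n\to\infty$.

**Theorem 1.** *Let $M^n\subset F^{n+p}(c)$ be closed and connected, with $\mathbf H$ parallel, $c+H^2>0$, and*
$$\operatorname{Ric}\ \ge\ \Big(n-2-\frac{\theta}{n}\Big)(c+H^2).$$

*(a) If $\theta<4/3$ and $n\ge n_0(\theta)$, then $M$ is standard.*

*(b) The constant $4/3$ is optimal. For $\theta=4/3$ there are non-standard examples in $S^{n+1}$ for every $n\equiv2 \pmod 4$, $n\ge6$.*

*(c) There is an absolute constant $\theta_0>0$ such that $M$ is standard whenever $\theta\le\theta_0$ and $n\ge5$.*

For minimal submanifolds the gain is much larger.

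**Theorem 2.** *Given $\varepsilon>0$ and $\Lambda$, there is $n_0(\varepsilon,\Lambda)$ with the following property. If $n\ge n_0$ and $M^n$ is a closed connected minimal submanifold of the unit sphere $S^{n+p}$ with*
$$\operatorname{Ric}\ge n-\Lambda,\qquad S\le(2-\varepsilon)n,$$
*then $M$ is totally geodesic or a Clifford hypersurface $S^k(\sqrt{k/n})\times S^{n-k}(\sqrt{(n-k)/n})\subset S^{n+1}$.*

*In particular, for $n\ge n_0(\varepsilon,3)$ this conclusion follows from the single assumption*
$$\operatorname{Ric}\ \ge\ n-3+\varepsilon .$$

One cannot take $\varepsilon=0$: the minimal product $S^m\times S^m\times S^m$ has $\operatorname{Ric}=n-3$ and $S=2n$.

For $k\le n/2$, the least Ricci curvature of the Clifford hypersurface is $n-n/k$. Theorem 2 therefore gives the sharp form of Li's theorem for large odd $n$: if $\operatorname{Ric}\ge n(n-3)/(n-1)$, then $M$ is totally geodesic or the Clifford hypersurface with $k=(n-1)/2$.

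We do not compute $n_0$ or $\theta_0$, and we claim nothing new for $n=3,4$.

**Method.** Derivative estimates that are uniform in $n$ reduce the problem to hypersurfaces (§3). The hypersurface is then shown to be almost a nondegenerate quadric (§4). An integral identity for the logarithm of a determinant finishes the proof (§5). We build on Simons' identity [12] and on Peng and Terng's idea of differentiating it [11].

## 2. Basic formulas

Rescale so that $c+H^2=1$. In every case below $\operatorname{Ric}\ge(n-1)/4$. Passing to the compact universal cover, we assume that $M$ is simply connected and has diameter at most $2\pi$.

We write $|\cdot|$ for the Hilbert–Schmidt norm, $\|\cdot\|$ for the operator norm and $B^\circ$ for the trace-free part of $B$. We often use the *contraction inequality*: if every contracted pair of indices in a tensor product joins two different factors, then the norm of the contraction is at most the product of the norms.

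Let $\phi=h-g\mathbf H$, with components $\phi_a$ in an orthonormal normal frame $\xi_a$. Put
$$\beta=n\langle\phi,\mathbf H\rangle,\qquad P=\sum_a\phi_a^2,\qquad \sigma_{ab}=\langle\phi_a,\phi_b\rangle,\qquad T=\nabla\phi,\qquad G=|T|^2 .$$
Thus $S=\operatorname{tr}P=\operatorname{tr}\sigma$. At a given point we diagonalize $\sigma$, with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$.

Since $\mathbf H$ is parallel, $T$ and $\nabla\beta$ are totally symmetric and trace-free, and $[\beta,\phi_a]=0$. With $X\wedge Y=XY^{t}-YX^{t}$, the Gauss, Ricci and Simons equations read
$$R(X,Y)=X\wedge Y+\tfrac1n(\beta X\wedge Y+X\wedge\beta Y)+\sum_a\phi_aX\wedge\phi_aY, \tag{1}$$
$$\operatorname{Ric}=(n-1)I+(1-\tfrac2n)\beta-P,\qquad \langle R^\perp(X,Y)\xi_a,\xi_b\rangle=\langle[\phi_a,\phi_b]X,Y\rangle, \tag{2}$$
$$\Delta\phi_a=n\phi_a-\sum_b\sigma_{ab}\phi_b+(\beta\phi_a)^\circ-\sum_b[\phi_b,[\phi_b,\phi_a]], \tag{3}$$
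$$\Delta\beta=n\beta-\sum_b\langle\beta,\phi_b\rangle\phi_b+(\beta^2)^\circ. \tag{4}$$
For any tensor $\psi$, with $R$ acting on both tangent and normal indices,
$$(\Delta\nabla\psi-\nabla\Delta\psi)(X)=\nabla_{\operatorname{Ric}X}\psi+2\sum_lR(e_l,X)\nabla_l\psi+\sum_l(\nabla_lR)(e_l,X)\psi. \tag{5}$$
By the Codazzi equation, $\sum_l(\nabla_lR)(e_l,X)$ has tangent part $\sum_a[\phi_a,\nabla_X\phi_a]$ and normal part $\langle\phi_b,\nabla_X\phi_a\rangle-\langle\phi_a,\nabla_X\phi_b\rangle$.

**Lemma 1.** *Suppose $\operatorname{Ric}\ge n-2-\delta$ with $\delta\ge0$, and put $\kappa=1+\delta$. Then*
$$P\le\kappa I+(1-\tfrac2n)\beta,\qquad S\le\kappa n,\qquad \|\beta\|\le n\delta+\frac{\kappa n}{n-2}. \tag{6}$$

*Proof.* The first two inequalities, and $\beta\ge-\kappa n/(n-2)$, follow from (2).

Suppose $\beta\not\equiv0$. Diagonalize $\beta$, with eigenvalues $\beta_1\ge\dots\ge\beta_n$, at a point where $\beta_1$ is maximal. There $(\Delta\beta)_{11}\le0$, so (4) gives
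$$n\beta_1+\beta_1^2-|\beta|^2/n\le\sum_j\beta_j\langle\phi(e_j,e_j),\phi(e_1,e_1)\rangle. \tag{7}$$
Put $\gamma_j=(1-\frac2n)\beta_j$, $r=\sqrt{\kappa+\gamma_1}$ and $y_j=\langle\phi(e_j,e_j),\phi(e_1,e_1)\rangle/r$. Then $\sum y_j=\sum\gamma_j=0$ and $y_j^2\le\kappa+\gamma_j\le r^2$.

For $y^2\le z\le r^2$ we have
$$(r^2-z)(\kappa+ry)+\gamma_1(z-\kappa-\gamma_1y/r)\ge0 .$$
Indeed, the left side is affine in $z$. It equals $\gamma_1^2(1-y/r)$ at $z=r^2$, and $(r-y)(\kappa+ry)^2/r$ at $z=y^2$.

Summing over $(y,z)=(y_j,\kappa+\gamma_j)$ gives $r\sum\gamma_jy_j\le n\kappa\gamma_1$. So the right side of (7) is at most $n\kappa\beta_1$. Also $|\beta|^2\le n\beta_1|\beta_n|$, because $\sum(\beta_1-\beta_j)(\beta_j-\beta_n)\ge0$. Hence $\beta_1\le n\delta+|\beta_n|$. ∎

## 3. Reduction to a hypersurface

In §§3–5 we assume
$$P+\beta^2\le\Lambda I,\qquad S\le(2-\varepsilon)n,\qquad \phi\not\equiv0. \tag{H}$$
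By (2) and Lemma 1, this covers the non-umbilical cases of Theorems 1(a) and 2. **Constants $C$ depend only on $\Lambda$ and $\varepsilon$, never on $n$ or $p$**, and $n$ is large in terms of $\Lambda$ and $\varepsilon$.

**Lemma 2.** *For every unit vector $X$, $|\nabla_X\phi|^2+|\nabla_X\beta|^2\le Cn$.*

*Proof.* Let $\Psi=(\phi,\beta)$, so that $|\Psi X|^2\le\Lambda$ and $|\Psi|^2\le\Lambda n$. Consider the quadratic forms $Q(X)=|\Psi X|^2$ and $\Theta(X)=|\nabla_X\Psi|^2$. Let $\Theta_*$ be the maximum of $\Theta$ on the unit tangent bundle.

By (3), (4) and the contraction inequality, $|(\Delta\Psi)X|\le Cn$. The Codazzi equation gives $\sum_l|(\nabla_l\Psi)X|^2=\Theta(X)$. Hence
$$\tfrac12(\Delta Q)(X)\ge\Theta(X)-Cn .$$
We also have
$$|\nabla_X\Delta\Psi|\le Cn\sqrt{\Theta_*},\qquad |\nabla\Psi|\le\sqrt{n\Theta_*},\qquad \|\operatorname{Ric}\|\le Cn,$$
$$|R(\cdot,X)|\le C\sqrt n,\qquad \Big|\sum_l(\nabla_lR)(e_l,X)\Big|\le C\sqrt{n\Theta_*}.$$
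So (5) yields $\frac12(\Delta\Theta)(X)\ge-C_0n\Theta_*$.

At a unit vector maximizing $\Theta+2C_0nQ$ we have $\Theta(X)\ge\Theta_*-2C_0\Lambda n$. The maximum principle gives
$$0\ge-C_0n\Theta_*+2C_0n(\Theta_*-Cn).$$
Thus $\Theta_*\le Cn$. ∎

Define the one-forms $w_{ab}=\langle\phi_a,\nabla\phi_b\rangle$, and put $W=\sum|w_{ab}|^2$. Lemma 2 gives
$$|w_{ab}|^2\le Cn\sigma_a,\qquad|\nabla S|\le Cn,\qquad|\nabla\beta|\le Cn. \tag{8}$$
For a symmetric matrix $B$ and a vector $z$, put
$$(B\odot z)_{ijk}=B_{ij}z_k+B_{jk}z_i+B_{ki}z_j .$$
Then $|B\odot z|^2=3|B|^2|z|^2+6|Bz|^2$. Since $3w_{ab}(z)=\langle T_b,\phi_a\odot z\rangle$, we obtain
$$|w_{ab}|^2\le\tfrac13(\sigma_a+2\|\phi_a\|^2)|T_b|^2. \tag{9}$$

**Lemma 3.** *We have*
$$\Delta T_a=2nT_a-\sum_b\sigma_{ab}T_b+N_a+L_a,\qquad |L|\le C(|T|+|\nabla\beta|). \tag{10}$$
*Here $N$ is a universal linear combination of the tensors $(\phi_a)_{ij}w_{bd}(e_k)$, with two normal indices contracted and $i,j,k$ permuted. Consequently*
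$$\tfrac12\Delta G\ge(2n-S-C)G-C(W+|\nabla S|^2)-Cn\sqrt G. \tag{11}$$

*Proof.* Differentiate (3) and use (5). The terms $n\phi$ in (3) and $(n-1)I$ in $\operatorname{Ric}$ contribute $(2n-1)T$. The term $X\wedge Y$ in (1) contributes $4T$. The terms involving $\beta$, including those of the form $n^{-1}\delta_{ik}\beta_{lm}T_{lmj}$, have norm at most $C(|T|+|\nabla\beta|)$.

Each remaining term has two factors $\phi$ and one factor $T$. It has one normal and two tangent contractions, none inside a single factor. There are three cases.

- Both tangent contractions join the two factors $\phi$. This happens only in $-\sum_b\sigma_{ab}T_b$.
- Both join the same factor $\phi$ to $T$. These terms form $N$.
- Otherwise the term is obtained from $T$ by two operations, each acting on one tangent index, of the form $\psi\mapsto(\phi_a\psi)_a$ or $(\psi_a)\mapsto\sum_a\phi_a\psi_a$. Both have norm at most $\|P\|^{1/2}$, so the term is bounded by $\Lambda|T|$.

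This proves (10). Finally, $\langle N,T\rangle$ is a combination of $W$, $\sum\langle w_{ab},w_{ba}\rangle$ and $|\nabla S|^2$. With (8), this gives (11). ∎

Put $\Gamma=S^2-|\sigma|^2=\sum_{a\ne b}\sigma_a\sigma_b$ and $U=\sum_{a\ne b}\sigma_a|T_b|^2$. Direct differentiation gives
$$\tfrac12\Delta\Gamma=2\sum_a(S-\sigma_a)\langle\Delta\phi_a,\phi_a\rangle+2U+|\nabla S|^2-|\nabla\sigma|^2, \tag{12}$$
where $\nabla\sigma_{ab}=w_{ab}+w_{ba}$. By (3) and (H),
$$\langle\Delta\phi_a,\phi_a\rangle\ge(n-\sigma_a-C)\sigma_a. \tag{13}$$
So the first term on the right of (12) is at least
$$\sum_{a\ne b}\sigma_a\sigma_b(2n-\sigma_a-\sigma_b-C)\ge\tfrac12\varepsilon n\,\Gamma. \tag{14}$$

**Lemma 4.** *Everywhere on $M$ we have $G\le Cn$, $\Gamma\le Cn$ and $S\ge n/C$.*

*Proof.* By (8) and (11),
$$\tfrac12\Delta G\ge\tfrac12\varepsilon nG-C_1W-Cn^2 .$$
Let $\eta=\varepsilon/(36C_1)$. Call an index $a$ *large* if $\sigma_a\ge\eta n$, and *small* otherwise. There are at most $2/\eta$ large indices.

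Write $w=w'+w''$, where $w'$ consists of the entries $w_{ab}$ with $a$ large and $b$ small. By (9), $|w'|^2\le\frac25U$. Bessel's inequality for the entries with $a$ small, and (8) for those with $a$ and $b$ both large, give
$$|w''|^2\le\eta nG+Cn^2 .$$
Since $w'$ and its transpose occupy disjoint blocks, $|\nabla\sigma|^2\le4|w'|^2+8|w''|^2$. Therefore $2U-|\nabla\sigma|^2\ge W-9|w''|^2$, and
$$\tfrac12\Delta\Gamma\ge\tfrac12\varepsilon n\Gamma+W-9\eta nG-Cn^2 .$$
Thus $F=G+C_1\Gamma$ satisfies $\frac12\Delta F\ge\frac14\varepsilon nF-Cn^2$. Hence $F\le Cn$.

Fix $K=K(\Lambda,\varepsilon)\ge1$ with $G\le Kn$. By (3),
$$\tfrac12\Delta S\le G+(n+C)S\le(n+C)(S+K).$$
Now use $W+|\nabla S|^2\le5SG$ in (11). At a positive maximum of $G/(S+K)$ we have $\Delta G/G\le\Delta S/(S+K)$, so
$$2n-C-CS-Cn/\sqrt G\le n+C .$$
At that point either $S\ge n/C$ or $G\le C$. In both cases $G/(S+K)\le C$ there, and hence everywhere.

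Consequently $|\nabla S|\le2\sqrt{SG}\le C(S+K)$, so $\log(S+K)$ has oscillation at most $C$. By (13) and the maximum principle, $\max S\ge n-C$. The lower bound for $S$ follows. ∎

**Lemma 5.** *We have $\phi=A\otimes\xi$ for a parallel unit normal field $\xi$. Moreover $\beta=\tau A$ for a constant $\tau$ with $0\le\tau\le C$. If $\nabla A=0$, then $M$ is standard.*

*Proof.* Put $f=S-\sigma_1$ and $G'=\sum_{b>1}|T_b|^2$. Since $\Gamma\ge Sf$, Lemma 4 gives $f\le C$ and $\sigma_1\ge n/C$. In particular,
$$\tfrac13(\sigma_1+2\|\phi_1\|^2)\le\tfrac{12}{25}\sigma_1. \tag{15}$$
By (9), (15) and Cauchy–Schwarz,
$$|\nabla\sigma|^2\le4W\le4|w_{11}|^2+\tfrac{48}{25}\sigma_1G'+4fG,$$
$$|\nabla S|^2\ge4|w_{11}|^2-8\sqrt{\sigma_1G}\sqrt{fG'}\ge4|w_{11}|^2-\tfrac2{25}\sigma_1G'-200fG .$$
Since $U\ge\sigma_1G'$, condition (15) alone implies
$$2U+|\nabla S|^2-|\nabla\sigma|^2\ge-204fG. \tag{16}$$
Here $fG\le CfS\le C\Gamma$. So (12) and (14) give $\frac12\Delta\Gamma\ge(\frac12\varepsilon n-C)\Gamma$, and $\Gamma\equiv0$.

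Thus $\phi=A\otimes\xi$ for a smooth unit normal field $\xi$. The Codazzi equation gives $A(Y,Z)\nabla^\perp_X\xi=A(X,Z)\nabla_Y^\perp\xi$. Since $A$ is nonzero and trace-free, it has rank at least two, so $\xi$ is parallel. Then $\tau=n\langle\mathbf H,\xi\rangle$ is constant, and $\tau^2S=|\beta|^2\le\Lambda n$. Choose the sign of $\xi$ so that $\tau\ge0$.

By a theorem of Yau [15], a submanifold of a space form that is umbilical with respect to a parallel normal subbundle of rank $k$ lies in a totally umbilical submanifold of codimension $k$ perpendicular to that subbundle. Apply this to $\xi^\perp$. It shows that $M$ is a hypersurface of a totally umbilical sphere of curvature $1-\tau^2/n^2>0$. A closed non-umbilical hypersurface of a sphere with parallel second fundamental form is a product of two round spheres [8]. ∎

## 4. Pointwise structure of the hypersurface

From now on $T=\nabla A$. We have $\operatorname{tr}A=0$, $\|A\|\le C$, $n/C\le S\le2n$ and $G\le Cn$. Equation (3) becomes
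$$\Delta A=(n-S)A+\tau(A^2)^\circ. \tag{17}$$
Since $\operatorname{tr}|A|\ge S/\|A\|\ge n/C$ and $\operatorname{tr}A=0$,
$$\lambda_{\max}(A)\ge1/C,\qquad\lambda_{\min}(A)\le-1/C. \tag{18}$$

We need a way to differentiate pointwise estimates. Write $\psi=\mathcal O(n^a)$ if
$$|\mathcal W\psi|\le C_{\mathcal W}\,n^{a+k/2}$$
for every composition $\mathcal W$ of the operators $\nabla$ and $\Delta$, where $k$ is the order of $\mathcal W$. Call $\psi$ *tame* if this holds for some fixed $a$. Sums, products, contractions and derivatives of tame tensors are tame.

**Lemma 6.** *(i) $A=\mathcal O(n^{1/2})$.*

*(ii) If $\psi$ is tame and $|\psi|\le Cn^a$, then $\psi=\mathcal O(n^{a'})$ for every $a'>a$, with constants that also depend on $a'$.*

*Proof.* (i) This is Bernstein's method. Multiply the metric by $n$. Then $|A|$, $|R|$, $\|\operatorname{Ric}\|$ and the coefficients of (17) are bounded independently of $n$.

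By (5) and induction, $\Delta\nabla^kA$ is a finite sum of parallel multilinear expressions in $A,\dots,\nabla^kA$, each containing $k$ derivatives in total. By the contraction inequality, the norms of these multilinear maps are bounded independently of $n$.

If $A,\dots,\nabla^{k-1}A$ are bounded, it follows that
$$\Delta|\nabla^kA|^2\ge-C_k(|\nabla^kA|^2+1),\qquad\Delta|\nabla^{k-1}A|^2\ge2|\nabla^kA|^2-C_k .$$
The maximum principle for $|\nabla^kA|^2+C_k|\nabla^{k-1}A|^2$ then bounds $\nabla^kA$. By the Leibniz rule, every $\mathcal WA$ is a sum of such multilinear expressions, and so is bounded. Scaling back gives (i).

(ii) Say $\psi=\mathcal O(n^b)$. Fix $x$ and put $y(t)=(e^{t\Delta/n}\psi)(x)$ for $t\ge0$. The heat semigroup does not increase the sup norm, so $|y|\le Cn^a$ and $|y^{(k)}|\le C_kn^b$. Apply the Landau–Kolmogorov inequality on the half-line,
$$|y'(0)|\le C_k(\sup|y|)^{1-1/k}(\sup|y^{(k)}|)^{1/k},$$
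with $k$ large. It gives $|\Delta\psi|\le Cn^{a'+1}$ for every $a'>a$.

Apply the same argument to $|\psi|^2$. Since $|\nabla\psi|^2=\frac12\Delta|\psi|^2-\langle\Delta\psi,\psi\rangle$, we get $|\nabla\psi|\le Cn^{a'+1/2}$ for every $a'>a$. Both $\nabla\psi$ and $\Delta\psi$ are tame, so we may iterate. ∎

Define
$$u=\tfrac12\log S,\qquad v=\tfrac12(S\,I+2A^2)^{-1}\nabla S,\qquad E=T-A\odot v .$$
The tensor $E$ is a variant of the classical Fubini–Pick cubic form, which vanishes on quadrics. It is totally symmetric. With summation over repeated indices,
$$A_{ij}E_{ijk}=0,\qquad\nabla u=v+2A^2v/S,\qquad|v|\le C. \tag{19}$$

By Lemma 6 and $S\ge n/C$, the functions $u$ and $1/S$ are tame, and $A^2/S=\mathcal O(1)$. Apply $\mathcal W$ to the middle identity in (19) and use $\|2A^2/S\|\le\frac12$. Induction on the order of $\mathcal W$ shows that $v$ is tame, and hence so is $E$. Lemma 6(ii) now gives
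$$|\nabla v|\le Cn^{3/5},\qquad|\nabla v-\nabla^2u|\le Cn^{-1/3}. \tag{20}$$

**Lemma 7.** *We have $|E|\le Cn^{-2/5}$, $|\nabla E|\le Cn^{1/6}$, and $\int|E|^2\le Cn^{-4/5}\int|v|^2$.*

*Proof.* Take the inner product of $E$ with
$$\Delta E=\Delta T-\Delta A\odot v-2\sum_l\nabla_lA\odot\nabla_lv-A\odot\Delta v .$$
By (19), $E$ is orthogonal to every $A\odot z$ and to the term $N$ in (10). Also $\nabla\beta=\tau T$ and $|T|\le|E|+C\sqrt n|v|$. So (10) and (17) give
$$\langle E,\Delta T-\Delta A\odot v\rangle\ge(2n-S-C)|E|^2-C\sqrt n\,|v||E| .$$
Next,
$$\sum_l\langle E,\nabla_lA\odot\nabla_lv\rangle=3(E_{ijk}E_{ijl}+2E_{ijk}A_{il}v_j)\,v_{k,l}.$$
By (20), this is at most $Cn^{3/5}(|E|^2+|v||E|)$ in absolute value. Therefore
$$\tfrac12\Delta|E|^2\ge\tfrac12\varepsilon n|E|^2-Cn^{1/5}|v|^2 .$$
The maximum principle gives the first claim, Lemma 6(ii) the second, and integration the third. ∎

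For symmetric matrices $Y$ and $Z$, put
$$\{Y,Z\}_{ijkl}=Y_{jk}Z_{il}+Y_{ik}Z_{jl}-Y_{jl}Z_{ik}-Y_{il}Z_{jk}.$$
By (1), the Ricci identity for $A$ is
$$T_{ijk,l}-T_{ijl,k}=[R(e_l,e_k),A]_{ij}=\{A,I-A^2\}_{ijkl}+\tfrac\tau n\{A^2,I\}_{ijkl}. \tag{21}$$

**Lemma 8.** *There are a smooth function $\mu$ and a symmetric tensor $Z$ such that*
$$\nabla^2u=v\otimes v+D+Z,\qquad D=I+\mu A-A^2, \tag{22}$$
*with $|Z|\le Cn^{-1/3}$ and $|\nabla Z|\le Cn^{1/4}$. Moreover, $A$ is invertible everywhere and $\|A^{-1}\|\le C$.*

*Proof.* Substitute $T=A\odot v+E$ into the left side of (21). The result is
$$\{A,\nabla^2u-v\otimes v\}_{ijkl}+E_{ijk,l}-E_{ijl,k}+E_{ijl}v_k-E_{ijk}v_l,$$
up to an error of norm at most $C|A||\nabla v-\nabla^2u|$. The last term of (21) has norm at most $C$. By (20) and Lemma 7, the tensor
$$Z_0=\nabla^2u-v\otimes v-I+A^2$$
therefore satisfies $|\{A,Z_0\}|\le Cn^{1/6}$.

Put $\mu=\langle Z_0,A\rangle/S$ and $Z=Z_0-\mu A$. Since $\{A,A\}=0$ and $\langle A,Z\rangle=0$,
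$$S|Z|^2=A_{jk}Z_{il}\{A,Z\}_{ijkl}\le Cn^{1/6}\sqrt S\,|Z| .$$
This bounds $Z$. Since $Z$ is tame, Lemma 6(ii) bounds $\nabla Z$.

Let $x_0$ be a maximum point of $S$. There $v=0$ and $\nabla^2u\le0$, so
$$D(x_0)\le Cn^{-1/3}I. \tag{23}$$
By (18), this implies $|\mu(x_0)|\le C$. Each eigenvalue $\lambda$ of $A(x_0)$ satisfies $\lambda^2-\mu\lambda\ge\frac12$. Hence $\|A(x_0)^{-1}\|\le C$.

Along a geodesic from $x_0$ with unit velocity $X$, as long as $A$ is invertible,
$$-\nabla_XA^{-1}=\langle v,X\rangle A^{-1}+X\otimes A^{-1}v+A^{-1}v\otimes X+A^{-1}E(X)A^{-1}.$$
So $y=\|A^{-1}\|$ satisfies $|y'|\le Cy+Cn^{-2/5}y^2$ almost everywhere. This is at most $2Cy$ while $y\le n^{2/5}$. For large $n$, Gronwall's inequality keeps $y\le C$ up to length $2\pi$. ∎

**Lemma 9.** *Under the hypotheses of Theorem 1(a), $\|A^2-\tau A-I\|\le Cn^{-1/4}$ on $M$.*

*Proof.* By (6), $I+\tau A-A^2\ge-C/n$. With (23), this gives $(\mu-\tau)A\le Cn^{-1/3}$ at $x_0$. By (18), it follows that
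$$|\mu-\tau|+\|D\|\le Cn^{-1/3}\quad\text{at }x_0 .$$

Differentiate (22) and antisymmetrize. The Ricci identity for $\nabla u$ and the Codazzi equation for $A$ give
$$|A_{ij}\mu_k-A_{ik}\mu_j|\le C\big(\sqrt n\,|v|+|v||\nabla v|+|T|+|\nabla Z|\big).$$
The square of the left side is $2S|\nabla\mu|^2-2|A\nabla\mu|^2\ge n|\nabla\mu|^2/C$. By (20) and (22), $|\nabla v|\le C\sqrt n(1+|\mu|)$. Hence
$$|\nabla\mu|\le C(1+|\mu|)|v|+Cn^{-1/4}.$$
Since $|v|\le C$, Gronwall's inequality gives $|\mu|\le C$ on $M$.

For unit $X$ we also have
$$\|\nabla_XA\|\le C|v|+|E|,\qquad|\nabla_Xv|\le C|v|+\|D\|+Cn^{-1/3}.$$
Thus $y=|v|+\|D\|+|\mu-\tau|$ satisfies $|y'|\le C(y+n^{-1/4})$ along unit speed geodesics. Since $y(x_0)\le Cn^{-1/3}$, we get $y\le Cn^{-1/4}$ everywhere. ∎

## 5. Proofs of Theorems 2 and 1(a)

Put
$$m=\operatorname{tr}(A^3)/S,\qquad s=S/n,\qquad B=A^2-mA-sI .$$
Then $B$ is orthogonal to $I$ and to $A$. Consequently
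$$\operatorname{tr}(B^2A^{-1})=-s\operatorname{tr}(BA^{-1})=s\,(nm+s\operatorname{tr}A^{-1}). \tag{24}$$
In this section, $o(1)$ denotes a quantity that tends to zero uniformly as $n\to\infty$.

**Lemma 10.** *We have*
$$(2-o(1))\,n\int|v|^2\le-\tau\int s^{-1}\operatorname{tr}(B^2A^{-1}), \tag{25}$$
$$\int S|B|^2\le\int\big(\tfrac14|\nabla S|^2+CG\big). \tag{26}$$

*Proof.* By Lemma 8, the function $\Phi=\log|\det A|-nu$ is smooth. By (17) and (24),
$$\Delta\Phi=-\tau s^{-1}\operatorname{tr}(B^2A^{-1})-\sum_k\operatorname{tr}\big((A^{-1}\nabla_kA)^2\big)-\frac{nG}{S}+2n|\nabla u|^2 .$$
The contribution of $A\odot v$ to $A^{-1}\nabla_kA$ is the matrix
$$v_kI+e_kv^t+(A^{-1}v)(Ae_k)^t .$$
Its square has trace $(n+6)v_k^2+2\langle A^{-1}v,v\rangle A_{kk}$. Summing over $k$ and using $\operatorname{tr}A=0$ and $\|A^{-1}\|\le C$, we get
$$\sum_k\operatorname{tr}\big((A^{-1}\nabla_kA)^2\big)\ge(n+6)|v|^2-C\big(\sqrt n\,|v||E|+|E|^2\big).$$
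By (19), $G\ge|A\odot v|^2\ge3S|v|^2$ and $2n|\nabla u|^2\le(2n+C)|v|^2$. Integrating $\Delta\Phi$ and applying Lemma 7 proves (25).

Next contract (21) with $A_{jk}B_{il}$. If $Y$ and $Z$ are polynomials in $A$, this contraction sends $\{Y,Z\}$ to $\langle A,Y\rangle\langle B,Z\rangle-\langle B,Y\rangle\langle A,Z\rangle$. So the right side of (21) becomes $-S|B|^2$. Integration by parts gives
$$\int S|B|^2=\int\Big(\tfrac12\langle\operatorname{div}B,\nabla S\rangle+B_{il}T_{ijk}T_{ljk}-A_{jk}B_{il,k}T_{ijl}\Big).$$
We have $\|B\|\le C$ and $|\nabla m|+|\nabla s|\le C|T|/\sqrt n$, so $|\nabla B|\le C|T|$. Finally,
$$\operatorname{div}B=\tfrac12\nabla S-A\nabla m-\nabla s,\qquad|\nabla S|\le C\sqrt n\,|T| .$$
This proves (26). ∎

**Proof of Theorem 2.** If $M$ is not totally geodesic, then (H) holds and $\tau=0$. By (25), $v\equiv0$. By Lemma 7, $E\equiv0$. So $\nabla A=0$, and $M$ is a minimal product of two spheres by Lemma 5.

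For the last assertion, $\operatorname{Ric}\ge n-3+\varepsilon$ gives $P\le(2-\varepsilon)I$ by (2), and hence $S\le(2-\varepsilon)n$. ∎

**Proof of Theorem 1(a).** We may assume $\theta\ge0$ and $\phi\not\equiv0$. By Lemma 5, it suffices to show $T=0$. Put $t=\tau/n$ and $\delta=\theta/n$.

*Case 1: $(n-2)t^2\ge\delta$.* By (6), the eigenvalues $\lambda_i$ of $A$ lie between the roots $r_\pm$ of $\lambda^2-(n-2)t\lambda-(1+\delta)$. The sectional curvature
$$K_{ij}=1+t(\lambda_i+\lambda_j)+\lambda_i\lambda_j$$
is affine in each eigenvalue. At the corners of $[r_-,r_+]^2$ it takes the values $1-t^2+(r_\pm+t)^2>0$ and $(n-2)t^2-\delta\ge0$. Hence $K_{ij}\ge0$. Integrating Simons' identity in the form
$$\tfrac12\Delta S=G+\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2$$
gives $T=0$.

*Case 2: $(n-2)t^2<\delta$*, that is, $\tau^2<\theta n/(n-2)$. Let $\lambda_+=\frac12(\tau+\sqrt{\tau^2+4})$. By Lemma 9, $s=1+o(1)$, and every eigenvalue of $A$ is within $o(1)$ of $\lambda_+$ or $-1/\lambda_+$. So $A^{-1}\ge-\lambda_+-o(1)$.

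By Lemma 7, $\int G\le Cn\int|v|^2$. Also $\frac12|\nabla S|\le(S+C)|v|$. Hence (26) gives
$$\int|B|^2\le(1+o(1))\,n\int|v|^2 .$$
Inserting this in (25), we obtain
$$\big(2-\tau\lambda_+-o(1)\big)\int|v|^2\le0 .$$
The function $\tau\lambda_+$ increases with $\tau\ge0$ and equals $2$ at $\tau^2=4/3$. Since $\theta<4/3$, the bracket is positive for $n\ge n_0(\theta)$. So $v\equiv0$, and Lemma 7 gives $T=0$. ∎

## 6. Proof of Theorem 1(b)

We use bifurcation from products of spheres, a phenomenon studied by Alías and Piccione [1]. Let $k\ge2$, $l=3k-2$ and $n=k+l=4k-2$. For an $O(l)$-invariant function $\rho:S^l\to(0,\pi/2)$, consider the hypersurface
$$S^k\times S^l\to S^{n+1},\qquad(x,y)\mapsto\big(x\cos\rho(y),\;y\sin\rho(y)\big).$$
Its mean curvature $H[\rho]$ is an $O(l)$-invariant function on $S^l$.

For constant $t$, define $\mathcal F(t,f)=n\sin^2t\,(H[t+f]-H[t])$. This is a smooth map from invariant $C^{2,\alpha}$ functions near $0$ to invariant $C^\alpha$ functions, and $\mathcal F(t,0)=0$. Up to sign, its linearization in $f$ at $0$ is $\sin^2t$ times the Jacobi operator, namely
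$$\Delta_{S^l}+l+k\tan^2t .$$
At $t=\pi/3$ this equals $\Delta_{S^l}+2(l+1)$. On invariant functions, its kernel and cokernel are spanned by the zonal harmonic $f_2$ of degree two. The eigenvalue crosses zero transversally, since $(k\tan^2t)'\ne0$.

These are the hypotheses of the Crandall–Rabinowitz theorem [2]. It gives a curve of zeros $(t(z),\,zf_2+o(z))$ of $\mathcal F$ with $t(0)=\pi/3$. The corresponding hypersurfaces are smooth and have constant mean curvature. As $z\to0$ they converge in $C^2$ to $S^k(1/2)\times S^l(\sqrt3/2)$.

The limit has $\operatorname{Ric}=n-2$ and $nH=k\sqrt3-l/\sqrt3=2/\sqrt3$. For it,
$$\frac{\operatorname{Ric}}{1+H^2}=\frac{n-2}{1+4/(3n^2)}>n-2-\frac4{3n}.$$
By the Gauss equation, this strict inequality persists for small $z$.

For $z\ne0$ the function $\rho$ is not constant. At a critical point of $\rho$, the largest principal curvature is the one along $S^k$, and it equals $\tan\rho$. It therefore takes different values at the maximum and the minimum of $\rho$. So these hypersurfaces are not standard. ∎

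## 7. Proof of Theorem 1(c)

By part (a) with $\theta=1$, only finitely many dimensions remain. So fix $n\ge5$. It suffices to show that $\operatorname{Ric}\ge n-2-\delta$ forces $M$ to be standard when $\delta>0$ is small in terms of $n$.

In this section constants depend only on $n$, and $o(1)$ refers to $\delta\to0$. Assume $\phi\not\equiv0$. By Lemma 1, $\phi$ and $\beta$ are bounded. The Bernstein argument of Lemma 6(i), applied to (3) and (4), bounds their covariant derivatives independently of $p$, $c$ and $H$.

**Step 1: $\beta=o(1)$.** We follow the computation of Xu and Gu [13]. Put $J=\sum_a\langle\beta,\phi_a\rangle^2\le\kappa n|\beta|^2$. By (6),
$$(1-\tfrac2n)\operatorname{tr}\beta^3\ge\operatorname{tr}(\beta^2P)-\kappa|\beta|^2=\sum_a|(\beta\phi_a)^\circ|^2+J/n-\kappa|\beta|^2 .$$
Hence (4) gives
$$\langle\Delta\beta,\beta\rangle\ge-n\delta|\beta|^2+\frac{n-3}{n-2}\big(\kappa n|\beta|^2-J\big)+\frac n{n-2}\sum_a|(\beta\phi_a)^\circ|^2 .$$
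At a positive maximum of $|\beta|$, put $b=\beta/|\beta|$. There $\sum_a\langle b,\phi_a\rangle^2=n+o(1)$ and $\sum_a|(b\phi_a)^\circ|^2=o(1)$.

Since $S\le n+o(1)$, it follows that $\phi=b\otimes\zeta+o(1)$ for a normal vector $\zeta$ with $|\zeta|^2=n+o(1)$. It also follows that $b^2=I/n+o(1)$. So $P=I+o(1)$ at this point, and (6) gives $\beta\ge-o(1)$ there. As $\beta$ is trace-free, $\max|\beta|=o(1)$.

**Step 2: reduction of codimension.** Now $P\le1+o(1)$. As in Ejiri [5],
$$\sum_b|[\phi_a,\phi_b]|^2\le4\operatorname{tr}\big(\phi_a^2(P-\phi_a^2)\big)\le(4+o(1))\sigma_a-4\sigma_a^2/n .$$
Therefore
$$\langle\Delta\phi_a,\phi_a\rangle\ge\big((n-4)(1-\sigma_a/n)-o(1)\big)\sigma_a. \tag{27}$$
Since $\sigma_a\le n+o(1)$, integration shows that the mean value of $G$ is $o(1)$. The function $G$ is uniformly Lipschitz, so Bishop–Gromov volume comparison gives $\max G=o(1)$.

At a maximum of $S$, (27) gives $\sigma_1\ge n-o(1)$. Since $G=o(1)$, this holds everywhere. Hence $f=S-\sigma_1=o(1)$. Also $\phi_1^2=I+o(1)$, because $\phi_1^2\le P\le1+o(1)$ and $\operatorname{tr}\phi_1^2=n+o(1)$.

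Since $(n+2)/(3n)\le7/15<12/25$, condition (15) holds, and so does (16). By (12) and (27),
$$\tfrac12\Delta\Gamma\ge\big(2n(n-4)-o(1)\big)f .$$
Integration gives $f\equiv0$. As in Lemma 5, $\phi=A\otimes\xi$ with $\xi$ parallel. Here $\tau=o(1)$ and $A^2=I+o(1)$, and it remains to show $T=0$.

**Step 3: $T=0$.** The tensor $B$ of §5 is a smooth function $\mathcal B(A)$, homogeneous of degree two, and $B=o(1)$. Equation (17) can be written as
$$\Delta A=(n-S+\tau m)A+\tau B .$$
The chain rule gives $|\Delta B|\le o(1)|B|+CG$. The proof of (26) applies unchanged and gives $\int|B|^2\le C\int G$. Hence
$$\int|\nabla B|^2\le o(1)\int G. \tag{28}$$

We claim that $|\nabla B|^2\ge G/C$. By compactness it suffices to prove the following algebraic statement. If $A_0^2=I$ and $\operatorname{tr}A_0=0$, then a trace-free symmetric 3-tensor $T$ with $d\mathcal B_{A_0}(T(e_k))=0$ for all $k$ must vanish.

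Work in an eigenbasis of $A_0$, which splits the indices into two blocks of size $n/2$. Modulo $I$ and $A_0$, we have $d\mathcal B_{A_0}(Y)=A_0Y+YA_0$. So both diagonal blocks of each $T(e_k)$ are scalar.

Choose $i\ne k$ in the same block as $k$. Then $T_{iik}=T_{iki}=0$, so that diagonal block of $T(e_k)$ vanishes. The other diagonal block vanishes because $T(e_k)$ is trace-free. Among any three indices, two lie in the same block, so $T=0$. This proves the claim.

The claim and (28) give $G\equiv0$ for small $\delta$. Thus $M$ is standard. ∎

## References

1. L. J. Alías, P. Piccione, *Bifurcation of constant mean curvature tori in Euclidean spheres*, J. Geom. Anal. 23 (2013).
2. M. G. Crandall, P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).
3. M. Dajczer, Th. Vlachos, *Ricci pinched compact submanifolds in spheres*, arXiv:2305.14151; *Ricci pinched compact submanifolds in space forms*, arXiv:2310.19021.
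4. Q. Ding, Y. L. Xin, *On Chern's problem for rigidity of minimal hypersurfaces in the spheres*, Adv. Math. 227 (2011).
5. N. Ejiri, *Compact minimal submanifolds of a sphere with positive Ricci curvature*, J. Math. Soc. Japan 31 (1979).
6. J. Ge, K. Jia, F. Li, *The sharp first gap for minimal submanifolds in spheres*, arXiv:2611.08126.
7. J. Ge, Y. Tao, Y. Zhou, *Rigidity results for compact submanifolds with pinched Ricci curvature in Euclidean and spherical space forms*, arXiv:2411.14112.
8. H. B. Lawson, *Local rigidity theorems for minimal hypersurfaces*, Ann. of Math. 89 (1969).
9. L. Lei, H. W. Xu, Z. Y. Xu, *On Chern's conjecture for minimal hypersurfaces in spheres*, arXiv:1712.01175.
10. H. Li, *Curvature pinching for odd-dimensional minimal submanifolds in a sphere*, Publ. Inst. Math. (Beograd) 53(67) (1993), 122–132.
11. C. K. Peng, C. L. Terng, *The scalar curvature of minimal hypersurfaces in spheres*, Math. Ann. 266 (1983).
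12. J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968), 62–105.
13. H. W. Xu, J. R. Gu, *Rigidity of submanifolds with parallel mean curvature in space forms*, arXiv:1105.2920; *Geometric, topological and differentiable rigidity of submanifolds in space forms*, Geom. Funct. Anal. 23 (2013).
14. H. W. Xu, Y. Leng, J. R. Gu, *Geometric and topological rigidity for compact submanifolds of odd dimension*, Sci. China Math. 57 (2014).
15. S. T. Yau, *Submanifolds with constant mean curvature I, II*, Amer. J. Math. 96 (1974) and 97 (1975).
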